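\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Pol}{{\mathcal P}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Maximal Ellipses and Interpolation]{\bf Maximal Ellipses and
Lagrange Interpolation on Planar Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the intersection points of suitably distributed maximal
inscribed ellipses give interpolation nodes with subexponential Lebesgue
constants on every convex body $K\subset\RR^2$. For centrally symmetric
polygons the growth is polynomial. For the triangle and the disc the nodes
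are given in closed form, which solves the problem of finding explicit
asymptotically Fekete arrays on these sets. The main tool is a Crofton type
formula expressing the extremal function $V_K$ as an average over the
ellipses on whose complexifications it is harmonic.
\end{abstract}

\maketitle

\section{Introduction.}

Let $K\subset\RR^2$ be a convex body and let $\Pol_n$ be the space of
polynomials of degree at most $n$ in two variables. A set $A\subset K$ of
$\dim\Pol_n$ points is {\it unisolvent} if no nonzero $p\in\Pol_n$ vanishes
on it. Its {\it Lebesgue constant} is
$$\Lambda_n(A):=\max_{0\ne p\in\Pol_n}\frac{\|p\|_K}{\|p\|_A}
=\max_K\sum_{x\in A}|\ell_x|,$$
where the $\ell_x$ are the fundamental Lagrange polynomials. The basic
requirement on an array $(A_n)$ of such sets is
\begin{equation}\label{good}
\Lambda_n(A_n)^{1/n}\to1.
\end{equation}
It implies that the array is asymptotically Fekete, and that interpolants of
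holomorphic functions converge at the best geometric rate.

Fekete points satisfy (\ref{good}), but they are defined by an optimization
problem, as are their numerical substitutes \cite{bclsv}. Finding {\it
explicit} arrays is a long-standing problem; see the survey \cite{bbcl}.
They are known on product sets \cite{calvi}, and on the square the Padua
points achieve $\Lambda_n=O(\log^2n)$ \cite{padua}. On the disc,
\cite{bbcl} gives a necessary condition for the concentric arrays of Bos
\cite{bos} to be asymptotically Fekete. To our knowledge, no closed-form
array on the disc or the triangle has been shown to satisfy (\ref{good}),
and no geometric construction has been available for general $K$.

We obtain such arrays from the ellipses that Burns, Levenberg, Ma'u and
R\'ev\'esz \cite{blmr} used to compute the equilibrium measure of a convex
body. An ellipse in $K$ is {\it maximal} if no larger homothetic copy of it
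lies in $K$. Given $n\ge2$, put $m=\lceil n/2\rceil+1$. Let $E_1,\dots,E_m$
be ellipses in $K$, any two of which meet in four points, and mark one
further point $e_i$ on each $E_i$. Define $A_n$ as follows.
\begin{itemize}
\item If $n=2m-2$, take all the intersection points and $e_1,\dots,e_m$.
\item If $n=2m-3$, take all the intersection points, omitting any one point
of $E_1\cap E_j$ for each $j\ge2$.
\end{itemize}
If no points coincide, there are exactly $\dim\Pol_n$ of them. In section 2
we define a probability measure $\nu$ on the maximal ellipses of $K$, each
of which carries a marked point. Throughout, $C$ denotes positive constants
depending only on $K$.

\begin{theorem}\label{main}
Let $K\subset\RR^2$ be a convex body and let $E_1,\dots,E_m$ be independent
maximal ellipses with law $\nu$. Almost surely any two of them meet in four
points and $A_n$ is unisolvent. With probability at least $1-Cn^{-2}$,
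$$\Lambda_n(A_n)\le\exp\bigl(C\sqrt{n\log n}\,\bigr).$$
If $K$ is a centrally symmetric polygon, the maximal ellipses can be chosen
so that $\Lambda_n(A_n)\le n^C$.
\end{theorem}

For the triangle and the disc no randomness is needed. Write
$u=(u_0,u_1,u_2)$ for a point of the unit sphere $S^2$. For a triangle, let
$\Pi(u)$ be the point with barycentric coordinates $(u_0^2,u_1^2,u_2^2)$
and put $\alpha=\pi/2$. For the unit disc, let $\Pi(u)=(u_1,u_2)$ and
$\alpha=\pi$. Extend $\Pi$ to nonzero vectors by $\Pi(u)=\Pi(u/|u|)$. With
$r=\lceil\sqrt m\,\rceil$ and $1\le k\le m$, set
\begin{gather*}
z_k=\frac{k-1/2}{m},\qquad \phi_k=\alpha\Bigl\{\frac{k-1/2}{r}\Bigr\},\\
v^k=\Bigl(z_k,\ \sqrt{1-z_k^2}\,\cos\phi_k,\ \sqrt{1-z_k^2}\,\sin\phi_k\Bigr),\\
b^k=200m^3\lfloor mv^k\rfloor+\bigl(1,\,2m+k,\,(2m+k)^2\bigr),
\qquad b^0=(1,2m,4m^2).
\end{gather*}
Braces denote the fractional part, and the floor is taken coordinatewise.

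\begin{theorem}\label{explicit}
Let $K$ be a triangle or the unit disc. Put
$E_k=\Pi(\{u\in S^2:u\cdot b^k=0\})$ and $e_k=\Pi(b^k\times b^0)$. These
ellipses are maximal, $A_n$ is unisolvent, and
$$\Lambda_n(A_n)\le\exp\bigl(C\sqrt n\,\log n\bigr).$$
On the triangle all the nodes have rational barycentric coordinates.
\end{theorem}

The Lagrange polynomials of these sets are products of conics. This device
goes back to Chung and Yao \cite{cy}, who used lines; see also \cite{bos}.
The difficulty is to find conics whose intersections are all real and
whose product has nearly constant size on $K$. Maximal ellipses have both
properties because of the formula
$$V_K(z)=\frac12\int\log|q_c(z)|\,d\nu(c)$$
of Theorem \ref{crofton}. Here $V_K$ is the Siciak-Zaharjuta extremal
function and $q_c=0$ is the equation of a maximal ellipse. The closest
earlier result is in \cite{blm3}, where the equilibrium measure is
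described by means of these ellipses and the Robin function.

Section 2 recalls the properties of maximal ellipses and proves three
geometric facts about them. Section 3 bounds Lebesgue constants in terms
of products of conics. The Crofton formula is proved in section 4, and the
two theorems in section 5.

\section{Review of maximal ellipses.}

We write $V=V_K$ and normalize $dd^c\log|\zeta|=\delta_0$. Thus $V$ is
continuous and $\mu_K=(dd^cV)^2$ is a probability measure on $K$. For
$c\in\CC^2$, let $\|c\|$ be the least $t\ge0$ such that $tK$ contains a
translate of the curve $\theta\mapsto\Re(ce^{i\theta})$. Since $K$ is
convex, this is a complex norm, and $\|\bar c\|=\|c\|$. The maximal
ellipses, segments included, are the images of the unit circle under the maps
$$f(\zeta)=a+\tfrac12(c\zeta+\bar c/\zeta),\qquad a\in\RR^2,\quad\|c\|=1,$$
which send that circle into $K$. We use two results of \cite{blm,blm2},
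summarized in \cite[section 2]{blmr}. First, every such $f$ satisfies
\begin{equation}\label{leaf}
V(f(\zeta))=\bigl|\log|\zeta|\bigr|,\qquad\zeta\ne0.
\end{equation}
Second, every point of $\CC^2\setminus K$ is $f(\zeta)$ for some such $f$.
By compactness the same holds for the points of $K$, with $|\zeta|=1$.

Put $\rho(z)=\log\|2z\|$. Since $\|2f(\zeta)\|=|\zeta|+O(1)$ for
$|\zeta|\ge1$, we have $V-\rho\to0$ at infinity. The function
$w\mapsto\rho(1,w)$ is subharmonic and equals $\log|w|+O(1)$ at infinity.
Its Riesz measure is therefore a probability measure $\nu$ on $\PP^1$. Choose
in a Borel manner, for each point of $\PP^1$, a representative $c$ with
$\|c\|=1$ and the center $a$ of a corresponding maximal ellipse. We obtain
maps $f_c$ and ellipses $E_c$ with marked points $f_c(1)$, and we regard
$\nu$ as a measure on these. The Riesz representation gives a constant
$\kappa>0$ such that
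$$\rho(z)=\int\log\bigl(\kappa|\det(z,c)|\bigr)\,d\nu(c).$$
As $\rho$ is locally Lipschitz off the origin, $\nu$ gives mass at most
$Ct$ to a disc of radius $t$. Hence
\begin{equation}\label{disc}
\nu\{c:|\det(z,c)|\le t|z|\}\le Ct,\qquad z\ne0.
\end{equation}

Let $\tau(c)=|\det(c,\bar c)|$, so that $E_c$ encloses the area
$\pi\tau(c)/2$. Define
$$\hat q_c(z)=\kappa^2\det(z,c)\det(z,\bar c),\qquad
q_c(z)=\hat q_c(z-a)-\tfrac14\kappa^2\tau(c)^2 .$$
The $q_c$ are real quadratic polynomials with uniformly bounded
coefficients. If $\tau(c)>0$, then $f_c$ maps $\CC\setminus\{0\}$
biholomorphically onto $\{q_c=0\}$, and $q_c>0$ at the real points outside
$E_c$. Moreover
\begin{equation}\label{top}
\int\log|\hat q_c(z)|\,d\nu(c)=\rho(z)+\rho(\bar z)=2\rho(z).
\end{equation}

We first show that thin ellipses are rare.

\begin{proposition}\label{thin}
$\nu\{c:\tau(c)\le t\}\le C\sqrt t$ for $0<t<1$.
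\end{proposition}

\begin{proof}
After exchanging coordinates if necessary, it suffices to treat directions
$[1:w]$ with $w=s+iy$, $|w|\le1$. For these, $\tau$ is comparable to $|y|$.
Put $N(w)=\|(1,w)\|$.

For $b\in\RR^2$ we have
$|b\cdot c|=\frac14\int_0^{2\pi}|b\cdot\Re(ce^{i\phi})|\,d\phi$. Thus a
filled ellipse is a Minkowski integral of segments, and
$\|c\|\le\frac14\int_0^{2\pi}\|\Re(ce^{i\phi})\|\,d\phi$. Taking $c=(1,w)$
and $\xi=\tan\phi$ gives
$$N(s)\le N(s+iy)\le\frac12\int_\RR\frac{N(s-y\xi)}{(1+\xi^2)^{3/2}}\,d\xi;$$
the first inequality holds because $N$ is convex and even in $y$. On $\RR$
the function $N$ is convex and Lipschitz, so
$$\int_{-2}^2\bigl(N(s+h)+N(s-h)-2N(s)\bigr)ds\le C\min(h^2,|h|)
\le C|h|^{3/2}.$$
It follows that $\int_{-2}^2(\log N(s+iy)-\log N(s))\,ds\le C|y|^{3/2}$.

Let $\psi\ge0$ be smooth, supported in $[-2,2]$ and equal to $1$ on
$[-1,1]$. Testing $2\pi\nu=\Delta\log N$ against $\psi(s)(2t-|y|)^+$, we get
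$$t\,\nu\{|s|\le1,\ |y|\le t\}\le Ct^2+Ct^{3/2}.\qedhere$$
\end{proof}

Call the points of $E\cap\partial K$ the {\it contact points} of a
nondegenerate ellipse $E\subset K$. At each of them $K$ has a unique outer
normal. If $E$ is maximal, these normals do not lie in an open half circle,
for otherwise $E$ could be translated into the interior of $K$. We call $E$
{\it rigid} if no other translate of it lies in $K$.

\begin{proposition}\label{rigid}
If $c\in\operatorname{supp}\nu$ and $\tau(c)>0$, then $E_c$ is rigid.
\end{proposition}

\begin{proof}
Suppose that $E_c+2w\subset K$ with $w\ne0$. Each contact point of the
maximal ellipse $E_c+w$ is the midpoint of a segment of $\partial K$
parallel to $w$. So there are exactly two, interior to two parallel edges.
Choose $b\perp w$ so that $b\cdot K$ is an interval of length $2$. Then
$|b\cdot c|=1$ and $\|c'\|\ge|b\cdot c'|$ for all $c'$. If $c'$ is close to
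$c$ and $|b\cdot c'|=1$, the ellipse of shape $c'$ with the same center as
$E_c+w$ still lies in $K$. Hence $\|c'\|=|b\cdot c'|$ near $c$. There
$\rho$ is pluriharmonic, so $c\notin\operatorname{supp}\nu$.
\end{proof}

The next result will keep intersection points apart.

\begin{proposition}\label{witness}
A nondegenerate rigid maximal ellipse $E$ has a set $W$ of at most four
contact points with the following property. Let $E'$ be a nondegenerate
maximal ellipse, bounding the closed region $D'$, which misses $W$ and has
at least two points in common with $E$. Then $W$ meets two different
components of $E\setminus D'$.
\end{proposition}

\begin{proof}
If the contact normals of $E$ lie in no closed half circle, Steinitz's
theorem gives at most four of them with the same property, and we let $W$
consist of the corresponding points. Otherwise they lie in a closed half
circle and include its endpoints $\pm\mathbf n$. In that case $W$ consists
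of the two corresponding points $p_\pm$, together with one more contact
point if there is one.

Clearly $W\subset E\setminus D'$. Suppose that $W$ lies in a single
component, an arc with distinct endpoints $P,P'\in E'$. Let $H$ be the open
half plane bounded by the line $PP'$ which contains this arc. The convex set
$D'\cap H$ misses $E$ and contains points near the midpoint of $PP'$. So it
lies inside $E$, and $E'$ has no contact point in $H$.

The outer normals of $K$ along $\partial K\cap H$ and along
$\partial K\setminus H$ lie in complementary closed arcs $I$ and $I'$ of
the circle. Since $E'$ is maximal, $I'$ has length at least $\pi$. Therefore
we are in the second case above, $I$ and $I'$ are half circles with
endpoints $\pm\mathbf n$, and all contact normals of $E$ lie in $I$. Also
$E'$ has contact points $p'_\pm\notin H$ with normals $\pm\mathbf n$.

Let $w$ be the midpoint of $I'$. The arc $\partial K\setminus H$ contains
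$p'_\pm$ and the points with normal $w$, but neither $p_\pm$ nor the points
with normal $-w$. Hence $p'_\pm-p_\pm$ are positive multiples of $w$. So on
every line parallel to $w$ which meets $K$, the body $K$ extends strictly
beyond $E$ in the direction $w$. The excess is continuous on a compact
interval of lines. Thus $E+\varepsilon w\subset K$ for small
$\varepsilon>0$, contrary to rigidity.
\end{proof}

\section{Interpolation at intersections of ellipses.}

In this section $E_1,\dots,E_m$ are arbitrary nondegenerate ellipses in
$K$, with quadratic equations $q_i=0$ and marked points $e_i\in E_i$. Put
$$Q_i=\prod_{k\ne i}q_k,\qquad Q_{ij}=\prod_{k\ne i,j}q_k .$$

\begin{proposition}\label{criterion}
Let $\Gamma\ge1$, and suppose that for all $i\ne j$:
\begin{enumerate}
\item[(a)] $E_i\cap E_j$ consists of four points, any three of which span a
triangle of area at least $1/\Gamma$;
\item[(b)] $\|q_i\|_K\le\Gamma$ and $\|Q_{ij}\|_K\le\Gamma$;
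\item[(c)] $|Q_{ij}|\ge1/\Gamma$ on $E_i\cap E_j$,\
$|Q_i(e_i)|\ge1/\Gamma$ and $|q_j(e_i)|\ge1/\Gamma$.
\end{enumerate}
Then $A_{2m-2}$ and $A_{2m-3}$ are unisolvent, with Lebesgue constants at
most $Cm^{10}\Gamma^{18}$.
\end{proposition}

\begin{proof}
By (c) there are no coincidences, so $A=A_{2m-2}$ has $2m(m-1)+m$ points,
which is $\dim\Pol_{2m-2}$. For the marked points take
$\ell_{e_i}=Q_i/Q_i(e_i)$. If $E_i\cap E_j=\{x,P_1,P_2,P_3\}$, put
\begin{gather*}
R_0(z)=\det(P_2-P_1,z-P_1)\det(P_3-P_2,z-P_2),\\
R=R_0-\frac{R_0(e_j)}{q_i(e_j)}\,q_i-\frac{R_0(e_i)}{q_j(e_i)}\,q_j .
\end{gather*}
The quadratic $R$ vanishes at $P_1,P_2,P_3,e_i,e_j$. Moreover
$\|R\|_K\le C\Gamma^2$ and $|R(x)|\ge\Gamma^{-2}$. All the remaining nodes
other than $x$ are zeros of $Q_{ij}$, so
$$\ell_x=\frac{R\,Q_{ij}}{R(x)\,Q_{ij}(x)}\in\Pol_{2m-2}.$$
Thus $A$ is unisolvent and $\Lambda:=\Lambda_{2m-2}(A)\le Cm^2\Gamma^6$.

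For the odd degree, note that $\ell_x$ vanishes on $E_j$ when
$x\notin E_j$. Hence
\begin{equation}\label{onellipse}
\|P\|_{E_j}\le\Lambda\|P\|_{A\cap E_j},\qquad P\in\Pol_{2m-2}.
\end{equation}
Let $p\in\Pol_{2m-3}$ satisfy $|p|\le1$ on $A_{2m-3}$, and let $j\ge2$.
Exactly two points of $A\cap E_j$ were omitted, at angles $\theta_1,\theta_2$
say. There is an affine function $\lambda$ equal to
$\sin\frac{\theta-\theta_1}2\sin\frac{\theta-\theta_2}2$ on $E_j$, and
(\ref{onellipse}) gives $\|\lambda p\|_{E_j}\le\Lambda$. By Bernstein's
inequality, $|p|\ge\frac12\|p\|_{E_j}$ on an arc of angular length
$1/(2m)$. Somewhere on that arc $|\lambda|\ge1/(Cm^2)$, so
$\|p\|_{E_j}\le Cm^2\Lambda$.

This bounds $p$ on $A\setminus\{e_1\}$. The same argument on $E_1$, with
$\theta_1=\theta_2$ the angle of $e_1$, gives $|p(e_1)|\le Cm^4\Lambda^2$.
Therefore $\|p\|_K\le Cm^4\Lambda^3$, which proves the claim for
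$A_{2m-3}$.
\end{proof}

\section{A Crofton formula.}

\begin{theorem}\label{crofton}
For every convex body $K\subset\RR^2$ and every $z\in\CC^2$,
$$V_K(z)=\frac12\int\log|q_c(z)|\,d\nu(c).$$
If $f$ parametrizes any maximal ellipse, then for $\nu$-almost every $c$
the polynomial $\zeta^2q_c(f(\zeta))$ has degree four and all its zeros lie
on the unit circle. The $\nu$-average of the number of these zeros in an
arc of length $t$ is $2t/\pi$.
\end{theorem}

\begin{proof}
Let $U$ denote the right-hand side, a plurisubharmonic function of
logarithmic growth. For $0<\varepsilon\le1$ put
$$U_\varepsilon=\frac12\int\log\max(|q_c|,\varepsilon)\,d\nu(c),\qquad
h_\varepsilon=U_\varepsilon-V,\qquad T=dd^cV .$$
The $U_\varepsilon$ are continuous and plurisubharmonic, and they decrease
to $U$. We use the Bedford-Taylor calculus as in \cite{gz}. Steps 2 and 3
combine the integration by parts of \cite{bt2} with a Cauchy-Schwarz
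argument in the manner of \cite{blocki}.

\vskip4pt
{\sl Step 1: $h_\varepsilon\to0$ at infinity.} If $|\det(z,c)|$ and
$|\det(z,\bar c)|$ both exceed $|z|^{1/2}$, then
$q_c(z)/\hat q_c(z)=1+O(|z|^{-1/2})$. By (\ref{disc}), the other $c$ have
measure $O(|z|^{-1/2})$. For fixed $\varepsilon$ they contribute
$O(|z|^{-1/2}\log|z|)$ both to $U_\varepsilon(z)$ and to the integral
(\ref{top}). Hence $U_\varepsilon-\rho\to0$, and we know that $V-\rho\to0$.

\vskip4pt
{\sl Step 2: the energy of $h_\varepsilon$ tends to zero.} For $R>0$ let
$V_R=\max(V,R)$ and $g=V-V_R=\min(V,R)-R$, a function with compact
support. Let $S$ be $T$ or $dd^cU_\varepsilon$. Each of $V,V_R,U_\varepsilon$
equals $\log|z|+O(1)$ at infinity, so the wedge product of its $dd^c$ with
$S$ is a probability measure. From
$\int h_\varepsilon\,dd^cg\wedge S=\int g\,dd^ch_\varepsilon\wedge S$ we get
\begin{equation}\label{parts}
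\int h_\varepsilon\,T\wedge S=\int h_\varepsilon\,dd^cV_R\wedge S
+\int\min(V,R)\,dd^ch_\varepsilon\wedge S .
\end{equation}
The measure $dd^cV_R\wedge S$ is carried by $\{V\ge R\}$. So the first term
on the right tends to $0$ as $R\to\infty$ with $\varepsilon$ fixed. It is
also at most $\eta(R):=\sup_{\{V\ge R\}}h_1$, and $\eta(R)\to0$. Put
$$M_\varepsilon=\int h_\varepsilon\,d\mu_K,\qquad
B_\varepsilon(R)=\int\min(V,R)\,dd^cU_\varepsilon\wedge T\ge0 .$$
Since $V=0$ on $K$, the choice $S=T$ in (\ref{parts}) gives
$$M_\varepsilon=\lim_{R\to\infty}B_\varepsilon(R),\qquad
M_\varepsilon\le\eta(R)+B_\varepsilon(R).$$

By Proposition \ref{thin}, almost every $E_c$ is nondegenerate. By
(\ref{leaf}), the restriction of $dd^cV$ to the curve $\{q_c=0\}$ is then a
measure of mass $2$ on $E_c$, where $g=-R$. As $V$ is continuous, letting
$\varepsilon\to0$ and using the Poincar\'e-Lelong formula gives
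$$B_\varepsilon(R)=R+\int g\,T\wedge dd^cU_\varepsilon\ \longrightarrow\
R+\frac12\int\Bigl(\int_{\{q_c=0\}}g\,dd^cV\Bigr)d\nu(c)=0 .$$
Consequently $M_\varepsilon\to0$.

Next take $S=dd^cU_\varepsilon$ in (\ref{parts}), drop the nonnegative term
$\int\min(V,R)\,(dd^cU_\varepsilon)^2$, and let $R\to\infty$. This gives
$\int h_\varepsilon\,dd^cU_\varepsilon\wedge T\ge-M_\varepsilon$. The
function $h_\varepsilon$ is a difference of bounded quasi-plurisubharmonic
functions on $\PP^2$, so we may integrate by parts there:
$$\int dh_\varepsilon\wedge d^ch_\varepsilon\wedge T
=M_\varepsilon-\int h_\varepsilon\,dd^cU_\varepsilon\wedge T
\le2M_\varepsilon\to0 .$$

\vskip4pt
{\sl Step 3: $U\le V$.} Fix $\delta>0$, and choose $R$ with
$\eta(R)<\delta$. Let $\chi$ be smooth and convex, with $0\le\chi'\le1$,
vanishing precisely on $(-\infty,\delta]$. Then $\chi(h_\varepsilon)=0$ on
$\{V\ge R\}$. Also $\int dg\wedge d^cg\wedge T=-\int g\,dd^cg\wedge T=R$.
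Hence
\begin{align*}
\int\chi(U_\varepsilon)\,d\mu_K
&=\int\chi(h_\varepsilon)\,dd^cg\wedge T\\
&=-\int\chi'(h_\varepsilon)\,dh_\varepsilon\wedge d^cg\wedge T
\le(2M_\varepsilon R)^{1/2}\to0 .
\end{align*}
As $U\le U_\varepsilon$ and $\delta$ is arbitrary, $U\le0$ almost everywhere
for $\mu_K$. By the domination principle \cite{bt2}, a plurisubharmonic
function of logarithmic growth with this property is at most $V$ everywhere.

\vskip4pt
{\sl Step 4: equality.} Let $f$ parametrize a maximal ellipse of shape
$c_0$. The polynomial $\zeta^2q_c(f(\zeta))$ has leading coefficient
$\hat q_c(c_0/2)$, which is nonzero for almost every $c$. Its zeros
$\zeta_1,\dots,\zeta_4$ are symmetric in the unit circle. By (\ref{top}),
$\int\log|\hat q_c(c_0/2)|\,d\nu=0$. Step 3 and Jensen's formula now give
$$0\ge\frac1\pi\int_0^{2\pi}U(f(e^{i\theta}))\,d\theta
=\int\sum_{j=1}^4\log^+|\zeta_j|\,d\nu(c)\ge0 .$$
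So the zeros lie on the circle for almost every $c$, and $U\circ f=0$ almost
everywhere on the circle.

Let $\sigma=\int\sum_j\delta_{\zeta_j}\,d\nu$. Its logarithmic potential
is $2U(f(\zeta))+2\log|\zeta|$, which vanishes almost everywhere on the
circle. Hence all nonconstant Fourier coefficients of $\sigma$ vanish, and
$\sigma=2\,d\theta/\pi$. Therefore
$U(f(\zeta))=|\log|\zeta||=V(f(\zeta))$ for all $\zeta\ne0$. Every point of
$\CC^2$ is of the form $f(\zeta)$, and the proof is complete.
\end{proof}

\begin{corollary}\label{tail}
For every $x\in K$ and $t>0$,
$$\int\log|q_c(x)|\,d\nu(c)=0,\qquad\nu\{c:|q_c(x)|<t\}\le Ct^{1/6}.$$
\end{corollary}

\begin{proof}
The first statement is $V(x)=0$. For the second, write $x=f(e^{i\theta})$
on a maximal ellipse of shape $c_0$. Then
$$|q_c(x)|=\tfrac14\kappa^2\,|\det(c_0,c)|\,|\det(\bar c_0,c)|
\prod_{j=1}^4|e^{i\theta}-\zeta_j| .$$
By (\ref{disc}) and Theorem \ref{crofton}, the set of $c$ for which one of
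the six variable factors is less than $s$ has measure at most $Cs$.
\end{proof}

\begin{corollary}\label{pairs}
Let $0<t<1$. Outside a set of pairs $(c,c')$ of $\nu\times\nu$ measure at
most $C\sqrt t$, the ellipses $E_c$ and $E_{c'}$ meet in four points, any
three of which span a triangle of area at least $t^7/C$.
\end{corollary}

\begin{proof}
By Propositions \ref{thin} and \ref{rigid} we may assume that $E=E_c$ and
$E'=E_{c'}$ are rigid and that $\tau(c),\tau(c')\ge t$. By Theorem
\ref{crofton} we may assume that $F(\theta)=q_{c'}(f_c(e^{i\theta}))$ has
four real zeros, counted with multiplicity. They do not all coincide.
Otherwise one ellipse would lie inside the other and have at most one
contact point.

Fix $c$, and take $W\subset E$ from Proposition \ref{witness}. By Theorem
\ref{crofton}, outside a set of $c'$ of measure $Ct$ no zero of $F$ is
within angle $t$ of $W$. Then $\{F>0\}$ consists of two arcs, each of length
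at least $t$. By Fubini's theorem and symmetry, we may assume that the same
holds for $G(\theta)=q_c(f_{c'}(e^{i\theta}))$.

Suppose that the two arcs of $\{F>0\}$ had a common endpoint. It would be a
double zero, at which the ellipses are tangent with $E'$ locally inside $E$.
The other two zeros of $G$ could then bound only one arc of $\{G>0\}$. So
the four intersection points are distinct, and form a convex quadrilateral.
Two opposite sides subtend the arcs of $E$ outside $E'$, and the other two
subtend the arcs of $E'$ outside $E$.

Any two of the four points therefore cut one of the two ellipses into arcs
which both have angular length at least $t$. Since the minor axes are at
least $t/C$, the two points are at distance at least $t^2/C$. Finally, the
points of $E$ at angles $\theta_1,\theta_2,\theta_3$ span a triangle of area
$\tau(c)\prod_{i<j}|\sin\frac{\theta_i-\theta_j}2|\ge t^7/C$.
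\end{proof}

\section{Main results.}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c_1,\dots,c_m$ be independent with law $\nu$, and put $q_k=q_{c_k}$,
$e_k=f_{c_k}(1)$. Letting $t\to0$ in Corollaries \ref{tail} and
\ref{pairs}, we see that the hypotheses of Proposition \ref{criterion} hold
almost surely for some finite $\Gamma$. It remains to estimate $\Gamma$,
and we may assume that $m$ is large.

For fixed $x\in K$ the variables $\log|q_k(x)|$ are independent and bounded
above. By Corollary \ref{tail} they have mean zero and an exponential lower
tail, uniformly in $x$. The Chernoff bound gives a constant $C_1$ such that,
for any fixed set $I$ of indices,
\begin{equation}\label{chernoff}
\operatorname{Prob}\Bigl(\Bigl|\sum_{k\in I}\log|q_k(x)|\Bigr|
>C_1\sqrt{m\log m}\Bigr)\le m^{-10}.
\end{equation}
By Markov's inequality on convex bodies \cite{wil}, there is a set
$Z\subset K$ of at most $Cm^4$ points with $\|P\|_K\le2\|P\|_Z$ for
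$P\in\Pol_{2m}$. Applying (\ref{chernoff}) to each $Q_{ij}$ at each point
of $Z$ gives (b).

Corollary \ref{pairs} with $t=m^{-8}$ gives (a). For (c), condition on
$c_i,c_j$ and apply (\ref{chernoff}) to $Q_{ij}$ at the four points of
$E_i\cap E_j$. Likewise condition on $c_i$, and apply (\ref{chernoff}) to
$Q_i(e_i)$ and Corollary \ref{tail}, with $t=m^{-30}$, to $q_j(e_i)$. Thus
(a)--(c) hold with $\Gamma=\exp(C\sqrt{m\log m})$, except with probability
$Cm^{-2}$.

Now let $K=\{x:|\beta_j\cdot x|\le1,\ 1\le j\le J\}$ be a symmetric polygon,
with no two $\beta_j$ parallel. Then $\|c\|=\max_j|\beta_j\cdot c|$, and we
may take all centers to be $0$. The measure $\nu$ has no atoms and is
carried by the finitely many circles $|\beta_i\cdot c|=|\beta_j\cdot c|$ in
$\PP^1$. Lay these circles end to end and cut them into $m$ consecutive
pieces of measure $1/m$. Choose the $c_k$ independently, with $c_k$
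distributed as $m\nu$ on the $k$th piece.

The function $|q_c(x)|$ is semialgebraic in $([c],x)$. Along the circles it
therefore has a bounded number of intervals of monotonicity, uniformly in
$x\in K$. With $\delta=m^{-36}$, the function $\log\max(|q_c(x)|,\delta)$
has total variation $O(\log m)$. Its $\nu$-integral is $O(\delta^{1/6})$ by
Corollary \ref{tail}. Comparing a Riemann sum with the integral,
\begin{equation}\label{riemann}
\sum_{k=1}^m\log\max(|q_k(x)|,\delta)=O(\log m),\qquad x\in K.
\end{equation}

The law of each $c_k$ is at most $m\nu$. By Corollary \ref{pairs} with
$t=m^{-12}$, condition (a) holds with $\Gamma=Cm^{84}$, except with
probability $Cm^{-2}$. By Corollary \ref{tail} and conditioning as before,
except with probability $Cm^{-2}$ we also have $|q_k|\ge\delta$ at all
points of $E_i\cap E_j$ for $k\ne i,j$, and at $e_i$ for $k\ne i$. Removing
one or two terms from (\ref{riemann}) changes it by $O(\log m)$. So (b) and
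(c) hold with $\Gamma=m^C$.
\end{proof}

On the triangle and the disc, the role of the Crofton formula is played by
the fact that $\log|v\cdot u|$ has mean $-1$ over $v\in S^2$. The
congruence used below to exclude triple points adapts Erd\H os's parabola
construction for Heilbronn's problem \cite{roth}.

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $G_4$ be the group of the matrices $\operatorname{diag}(1,\pm1,\pm1)$.
Put $G=G_4$ for the triangle and
$G=\{\operatorname{id},\operatorname{diag}(1,-1,-1)\}$ for the disc. For
$u\in S^2$ define
$$q_k(\Pi(u))=\prod_{\epsilon\in G}\frac{e\,(\epsilon b^k\cdot u)}{|b^k|},$$
where $e$ is the base of the natural logarithm. In both cases $q_k$ is a
quadratic polynomial vanishing on $E_k$, and $\|q_k\|_K\le e^4$. No
coordinate of $b^k$ is divisible by $200m^3$, so none is zero, and $E_k$ is
a nondegenerate ellipse. It touches all three sides of the triangle, or two
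antipodal points of the circle. Hence it is maximal.

\vskip4pt
{\sl Step 1: general position.} We claim that any three of the vectors
$\epsilon b^k$, for distinct pairs $(\epsilon,k)\in G_4\times\{0,\dots,m\}$,
have nonzero determinant. Modulo $200m^3$, such a determinant equals that
of three vectors $\epsilon(1,s,s^2)$ with $2m\le s\le3m$. The latter has
modulus at most $162m^3$, so it suffices to show that it is not zero.

If the three signs $\epsilon$ agree, it is a Vandermonde determinant. If they
are distinct, five of its six terms have the same sign. Every term has
modulus between $8m^3$ and $27m^3$, so the sum is not zero. If exactly two
signs agree, it is a nonzero multiple of
$$ss'-\epsilon_1(s+s')s''+\epsilon_2s''^2,\qquad
(\epsilon_1,\epsilon_2)\ne(1,1).$$
This is positive if $\epsilon_1=-1$ and negative if
$(\epsilon_1,\epsilon_2)=(1,-1)$. The claim follows.

\vskip4pt
{\sl Step 2: the nodes.} We have
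$E_i\cap E_j=\{\Pi(\pm b^i\times\epsilon b^j):\epsilon\in G\}$. On the
triangle these are four distinct points, since a coincidence would give a
nonzero vector orthogonal to three of the vectors in Step 1. Their
barycentric coordinates are rational, with denominators at most $Cm^{16}$.
Three of them are never collinear, so they span an area at least
$m^{-48}/C$.

On the disc let $\epsilon\ne\operatorname{id}$ in $G$. The four points are
$\pm P,\pm P'$, where
$$|\det(P,P')|=\frac{|b^i_0\det(b^i,b^j,\epsilon b^j)|}
{|b^i\times b^j|\,|b^i\times\epsilon b^j|}\ge m^{-16}/C .$$
This proves (a) in both cases.

Let $u$ be the unit vector along $b^i\times\epsilon'b^j$, with $k\ne i,j$
and possibly $j=0$. A nonzero integer has modulus at least one, so Step 1
also gives
\begin{equation}\label{sep}
|\epsilon b^k\cdot u|/|b^k|\ge\delta:=m^{-12}/C .
\end{equation}

\vskip4pt
{\sl Step 3: the products.} For $u\in S^2$ and $0\le t\le1$, let $N(t)$ be
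the number of pairs $(\epsilon,k)\in G\times\{1,\dots,m\}$ with
$|\epsilon b^k\cdot u|\le t|b^k|$. We claim that, uniformly in $u$ and $t$,
\begin{equation}\label{count}
N(t)=|G|\,mt+O(\sqrt m).
\end{equation}
Since $b^k/|b^k|=v^k+O(1/m)$, it suffices to prove this with $v^k$ in place
of $b^k$.

The images of the sector $\Sigma=\{0\le z\le1,\ 0\le\phi\le\alpha\}$ under
$\pm G$ tile the sphere, and area on the sphere is $dz\,d\phi$. Divide
$\Sigma$ by the parallels $z=ir/m$ and the meridians $\phi=j\alpha/r$. Apart
from a last incomplete row, each cell has relative area $1/m$ and contains
exactly one $v^k$ in its interior. The incomplete row has relative area
$O(1/r)$ and contains $O(r)$ points. A circle meets each of the $O(r)$
dividing curves that it does not contain at most twice, so it enters $O(r)$
cells. The band $|v\cdot u|\le t$ is bounded by two circles and occupies the
fraction $t$ of the sphere. This proves (\ref{count}).

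It follows that
\begin{align*}
\sum_{\epsilon,k}\Bigl(1+\log\max\Bigl(\frac{|\epsilon b^k\cdot u|}{|b^k|},
\delta\Bigr)\Bigr)&=|G|\,m-\int_\delta^1\frac{N(t)}t\,dt\\
&=O(\sqrt m\log m).
\end{align*}
Removing the terms of one or two indices $k$ changes the sum by
$O(\log m)$. This gives (b), and together with (\ref{sep}) it gives (c),
with $\Gamma=\exp(C\sqrt m\log m)$. Proposition \ref{criterion} completes
the proof.
\end{proof}

\begin{corollary}
The arrays of Theorem \ref{explicit}, and almost surely those of Theorem
\ref{main}, satisfy (\ref{good}) and are asymptotically Fekete. Their
normalized counting measures converge weakly to $\mu_K$. If $F$ is
holomorphic on $\{V_K<\log R\}$, $R>1$, its interpolants $L_nF$ satisfy
$$\limsup_{n\to\infty}\|F-L_nF\|_K^{1/n}\le1/R .$$
\end{corollary}

\begin{proof}
In the random case, (\ref{good}) follows from the Borel-Cantelli lemma. The
quotient of the Vandermonde determinants of a Fekete set $Y$ and of $A_n$
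is $\det[\ell_x(y)]_{x\in A_n,\,y\in Y}$. Its modulus is at most
$\Lambda_n(A_n)^{\dim\Pol_n}$, so the array is asymptotically Fekete.
Such arrays are equidistributed with respect to $\mu_K$ by \cite{bbw}; the
density of $\mu_K$ is computed in \cite{blmr}. The last assertion follows
from $\|F-L_nF\|_K\le(1+\Lambda_n(A_n))\operatorname{dist}(F,\Pol_n)$ and the
Bernstein-Walsh-Siciak theorem.
\end{proof}

We close with the limits of these results. We obtain polynomial growth only
for symmetric polygons, where $\nu$ is carried by curves. We make no such
claim for the triangle or the disc. The construction is also specific to the
plane, since it relies on the complexified maximal ellipses being
hypersurfaces.

\begin{thebibliography}{99}

\bibitem{bt2} E. Bedford and B. A. Taylor, Plurisubharmonic functions with
logarithmic singularities, {\it Ann. Inst. Fourier} {\bf 38} (1988).

\bibitem{bbw} R. Berman, S. Boucksom and D. Witt Nystr\"om, Fekete points and
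convergence towards equilibrium measures on complex manifolds, {\it Acta
Math.} {\bf 207} (2011).

\bibitem{blocki} Z. B\l ocki, Uniqueness and stability for the complex
Monge-Amp\`ere equation on compact K\"ahler manifolds, {\it Indiana Univ.
Math. J.} {\bf 52} (2003).

\bibitem{bbcl} T. Bloom, L. Bos, J.-P. Calvi and N. Levenberg, Polynomial
interpolation and approximation in $\CC^d$, {\it Ann. Polon. Math.}
{\bf 106} (2012).

\bibitem{bos} L. Bos, On certain configurations of points in $\RR^n$ which
are unisolvent for polynomial interpolation, {\it J. Approx. Theory}
{\bf 64} (1991).

\bibitem{padua} L. Bos, M. Caliari, S. De Marchi, M. Vianello and Y. Xu,
Bivariate Lagrange interpolation at the Padua points: the generating curve
approach, {\it J. Approx. Theory} {\bf 143} (2006).

\bibitem{bclsv} L. Bos, J.-P. Calvi, N. Levenberg, A. Sommariva and M.
Vianello, Geometric weakly admissible meshes, discrete least squares
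approximations and approximate Fekete points, {\it Math. Comp.} {\bf 80}
(2011).

\bibitem{blm} D. Burns, N. Levenberg and S. Ma'u, Pluripotential theory for
convex sets in $\RR^N$, {\it Math. Z.} {\bf 250} (2005).

\bibitem{blm2} D. Burns, N. Levenberg and S. Ma'u, Exterior Monge-Amp\`ere
solutions, {\it Adv. Math.} {\bf 222} (2009).

\bibitem{blm3} D. Burns, N. Levenberg and S. Ma'u, Extremal functions for
real convex bodies, {\it Ark. Mat.} {\bf 53} (2015).

\bibitem{blmr} D. Burns, N. Levenberg, S. Ma'u and Sz. R\'ev\'esz,
Monge-Amp\`ere measures for convex bodies and Bernstein-Markov type
inequalities, {\it Trans. Amer. Math. Soc.} {\bf 362} (2010);
arXiv:0705.1095.

\bibitem{calvi} J.-P. Calvi, Intertwining unisolvent arrays for multivariate
Lagrange interpolation, {\it Adv. Comput. Math.} {\bf 23} (2005).

\bibitem{cy} K. C. Chung and T. H. Yao, On lattices admitting unique Lagrange
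interpolations, {\it SIAM J. Numer. Anal.} {\bf 14} (1977).

\bibitem{gz} V. Guedj and A. Zeriahi, {\it Degenerate Complex Monge-Amp\`ere
Equations}, European Mathematical Society, 2017.

\bibitem{roth} K. F. Roth, On a problem of Heilbronn, {\it J. London Math.
Soc.} {\bf 26} (1951).

\bibitem{wil} D. R. Wilhelmsen, A Markov inequality in several dimensions,
{\it J. Approx. Theory} {\bf 11} (1974).

\end{thebibliography}

\end{document}
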